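\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Mn}{{\mathcal M}^n}

\begin{document}

\title{A short proof of the characterization\\ of the mixed discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\renewcommand{\thefootnote}{{}}

\footnote{2020 {\em Mathematics Subject Classification.} Primary 15A15, 52A39

{\em Key words and phrases.} Mixed discriminant, characterization, quadratic form, sum of squares}

\section{Introduction}

Mixed discriminants entered convex geometry with Aleksandrov's work \cite{Ale38} on mixed volumes, and results about one of these notions have often suggested results about the other. An instance is their axiomatic description. Milman and Schneider \cite{MS11} showed that, for centrally symmetric convex bodies, the mixed volume is determined up to a factor by additivity, monotonicity and its vanishing on pairs of parallel segments. Florentin, Milman and Schneider \cite{FMS16} found the counterpart for positive semidefinite matrices. A counterpart for dual mixed volumes, based on representations of positive additive functionals, is due to Dulio, Gardner and Peri \cite{DGP16}.

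The proof in \cite{FMS16}, which is the only earlier one known to us, is geometric. Matrices are replaced by ellipsoids under $L_2$ addition. An approximation argument with support functions shows that the function in question is invariant under shearing one segment along another, and its symmetry on segments is deduced from this. An induction on the dimension, using orthogonal projections and a reduction formula for the mixed discriminant, then gives the result.

In this note, all these steps are replaced by the remark that a sum of squares can vanish only where each of its terms vanishes. We evaluate the given function at matrices $x_1x_1^\top,\dots,x_nx_n^\top$ and divide by $\det(x_1,\dots,x_n)^2$. The remark shows at once that the quotient does not change when one of the vectors is changed, and the characterization follows. We state it as Theorem 1.

\section{Statement of the result}

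For $n\ge 1$, we write $\Mn$ for the cone of positive semidefinite real symmetric matrices of order $n$. Vectors of $\Rn$ are columns, and $(e_1,\dots,e_n)$ is the standard basis. For $A_1,\dots,A_n\in\Mn$, the {\em mixed discriminant} $D(A_1,\dots,A_n)$ is $1/n!$ times the coefficient of $\lambda_1\cdots\lambda_n$ in the polynomial
$$ \det(\lambda_1A_1+\dots+\lambda_nA_n). $$
This coefficient is a sum of determinants, each of which takes exactly one column from every $A_i$. Therefore, $D$ is additive in each variable.

The following is \cite[Th. 2]{FMS16}. Neither continuity nor symmetry of $F$ is required.

\vspace{3mm}

\noindent{\bf Theorem 1} (Florentin, Milman, Schneider){\bf .} {\em Suppose that $F:(\Mn)^n\to[0,\infty)$ is additive in each variable, and that $F(A_1,\dots,A_n)=0$ whenever, for some $i\not=j$, the matrices $A_i$ and $A_j$ are proportional and of rank one. Then $F=aD$ with a constant $a\ge 0$.}

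\vspace{3mm}

Nonnegativity is more than a regularity assumption here, since the theorem fails for general multilinear functions. For $n=2$, the upper right entry of $A_1A_2-A_2A_1$ is bilinear and vanishes on proportional matrices. It is antisymmetric and not identically zero, so it is not a multiple of the symmetric function $D$. In the proof below, nonnegativity provides the sums of squares.

\section{Matrices of rank one and quadratic forms}

We need three standard facts of linear algebra, and we include their proofs. First, every $A\in\Mn$ can be written as
\begin{equation}\label{1}
A=v_1v_1^\top+\dots+v_nv_n^\top
\end{equation}
with $v_1,\dots,v_n\in\Rn$: take an orthonormal basis of eigenvectors and multiply each by the square root of its eigenvalue. Equivalently, every nonnegative quadratic form $x^\top Ax$ is a sum of squares of linear forms, namely $\sum_k(v_k^\top x)^2$.

Second, if $X$ is the matrix with columns $x_1,\dots,x_n\in\Rn$, then
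$$ \det\Big(\sum_{i=1}^n\lambda_ix_ix_i^\top\Big)=\det\big(X\,{\rm diag}(\lambda_1,\dots,\lambda_n)\,X^\top\big)=\lambda_1\cdots\lambda_n(\det X)^2. $$
This gives the familiar formula (compare \cite[Sect. 2]{Gur06})
\begin{equation}\label{2}
n!\,D(x_1x_1^\top,\dots,x_nx_n^\top)=\det(x_1,\dots,x_n)^2.
\end{equation}

The third fact is a version of the classical self-duality of the cone $\Mn$. Its proof begins with the usual argument for Cauchy's functional equation, which is also used in \cite{FMS16}.

\vspace{3mm}

\noindent{\bf Lemma 2.} {\em If $\varphi:\Mn\to[0,\infty)$ is additive, then $x\mapsto\varphi(xx^\top)$ is a nonnegative quadratic form on $\Rn$.}

\vspace{3mm}

\noindent{\em Proof.} Let $A\in\Mn$. The function $t\mapsto\varphi(tA)$ on $[0,\infty)$ is additive and nonnegative, hence nondecreasing. It equals $t\varphi(A)$ for rational $t$ and therefore for all $t\ge 0$.

Every symmetric matrix is a difference $A-B$ with $A,B\in\Mn$, and we put $\varphi(A-B)=\varphi(A)-\varphi(B)$. This is unambiguous, since $A-B=A'-B'$ implies $A+B'=A'+B$. The extended function is additive and positively homogeneous, hence linear. As each entry of $xx^\top$ is a product of two coordinates of $x$, the assertion follows. \qed

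\section{Proof of the characterization theorem}

Let $F$ be as in Theorem 1. As in \cite{FMS16}, we first determine $F$ on matrices of rank at most one. For $x_1,\dots,x_n\in\Rn$, put
$$ f(x_1,\dots,x_n)=F(x_1x_1^\top,\dots,x_nx_n^\top). $$
By Lemma 2, $f$ is a nonnegative quadratic form in each variable.

Fix linearly independent vectors $x_2,\dots,x_n$ and write
$$ f(x,x_2,\dots,x_n)=\ell_1(x)^2+\dots+\ell_n(x)^2 $$
with linear forms $\ell_k$. By the assumption on $F$, the left side is zero if $x$ is one of $x_2,\dots,x_n$. Hence every $\ell_k$ vanishes on the hyperplane spanned by these vectors, and so it is a multiple of the linear form $\det(\,\cdot\,,x_2,\dots,x_n)$. Thus
$$ f(x,x_2,\dots,x_n)=\gamma\det(x,x_2,\dots,x_n)^2, $$
where $\gamma$ does not depend on $x$. The same reasoning applies to each of the other variables. Consequently, {\em the quotient $f/\det^2$ takes the same value at any two ordered bases which differ in only one position.}

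Choose open balls $U_1,\dots,U_n$ with centers $e_1,\dots,e_n$, so small that $\det\not=0$ on $U_1\times\dots\times U_n$. Every point of this product can be reached from $(e_1,\dots,e_n)$, without leaving the product, by changing one vector at a time. With $c=f(e_1,\dots,e_n)\ge 0$, we therefore have
\begin{equation}\label{3}
f(x_1,\dots,x_n)=c\det(x_1,\dots,x_n)^2
\end{equation}
for $x_1\in U_1,\dots,x_n\in U_n$. Both sides of (\ref{3}) are quadratic forms in each variable, and two quadratic forms which agree on an open ball agree everywhere. So the restrictions $x_i\in U_i$ can be dropped one after the other, and (\ref{3}) holds for all $x_1,\dots,x_n\in\Rn$.

By (\ref{2}) and (\ref{3}), the functions $F$ and $n!\,cD$ agree at all tuples $(x_1x_1^\top,\dots,x_nx_n^\top)$. Both are additive in each variable, so by (\ref{1}) they agree on $(\Mn)^n$. \qed

\vspace{3mm}

\noindent{\bf Remark.} The proof also yields Theorem 1 for positive semidefinite complex Hermitian matrices. One replaces $xx^\top$ by $xx^*$ and squares by squared absolute values. The extension in Lemma 2 is then a real linear functional on the Hermitian matrices, hence of the form $A\mapsto{\rm tr}(QA)$ with $Q$ Hermitian. This gives $\varphi(xx^*)=x^*Qx=\sum_k|\ell_k(x)|^2$ with complex linear forms $\ell_k$, and the rest is unchanged.

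\end{document}
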